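\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
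\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Spin}{Spin}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\Kb{\overline{K}}

\title[Deformations of torsors]{Deformations of $G$-torsors in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth proper curve over a henselian base, a deformation of the trivial torsor under a semisimple simply connected group scheme is Zariski locally trivial. We show that this fails on smooth projective threefolds, for every Dynkin type and in every characteristic. We also determine the split semisimple groups with \'etale fundamental group whose torsors are, in all dimensions, determined Zariski locally by their closed fiber.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper scheme over a henselian local ring. This paper deals with the following question: are two torsors over $X$ which agree on the closed fiber isomorphic locally for the Zariski topology? Under tameness assumptions, the answer is known to be positive for tori in any dimension, and for reductive group schemes over smooth curves. We answer it for semisimple groups when the dimension is not restricted.

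\begin{theorem}\label{thm_main}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $\kappa$. Let $G$ be an almost simple, simply connected Chevalley group. There exists a smooth projective $R$-scheme $X$, with geometrically connected fibers of dimension $3$, having the following properties.

\smallskip

\noindent (1) There are an inner form $\cG$ of $G$ over $X$ and a $\cG$-torsor which is trivial over $X_\kappa$ and nontrivial over the function field $\Kb(X)$ of the geometric generic fiber.

\smallskip

\noindent (2) If $G$ is neither $\SL_n$ nor $\Sp_{2r}$, there are $G$-torsors $E$, $E'$ over $X$, isomorphic over $X_\kappa$, such that $E$ is Zariski locally trivial and $E'$ is nontrivial over $\Kb(X)$.
\end{theorem}

For curves, the positive results go back to Drinfeld and Simpson \cite{DS}, who treated split groups over a strictly henselian base. Gille, Parimala and Suresh proved local triviality over a henselian noetherian base for semisimple group schemes with \'etale fundamental group \cite[Th.~1.1]{GPS}. They also proved it over proper schemes of any dimension for tori which become quasi-trivial on a finite \'etale cover of degree prime to the residue characteristic \cite[Th.~2.4]{GPS}. Bruneaux and Scavia have recently weakened the assumptions on the group in the case of smooth curves \cite{BS}. We know of no earlier counterexample in higher dimension for a simply connected group.

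Dimension $3$ is optimal in (2), by the theorem of de Jong, He and Starr on function fields of surfaces \cite{dJHS}. We do not address triviality over $K(X)$ in relative dimension $2$, nor the case where $X$ is a constant family.

The method leads to a complete classification (Theorem \ref{thm_class}). Let $G$ be split semisimple with \'etale fundamental group. The question has a positive answer for $G$-torsors over all proper $R$-schemes if and only if $G$ is a direct product of groups
\[
\Sp_{2r} \qquad \text{and} \qquad \SL_n/\mu_d \ \text{ with } \gcd(d,n/d)=1 .
\]
Another consequence concerns the local-global principle with respect to discrete valuations, which holds over curves with good reduction \cite[Cor.~7.8]{GPS}. Over threefolds with good reduction and residue characteristic different from $2$, it fails for all the groups in (2), see Corollary \ref{cor_lg}.

The closest earlier work in dimension $3$ concerns abelian invariants: it is the study of nondivisible cycles by Bloch--Esnault \cite{BE}, Rosenschon--Srinivas \cite{RS} and Totaro \cite{To}. We do not use those results. We split an Azumaya algebra on a surface by a finite cover and then deform the cover, as de Jong did for the period-index problem \cite{dJ}. Nontriviality comes from the degeneration of a transcendental parameter, an idea due to Gabber \cite[Appendix]{CT1} and developed by Colliot-Th\'el\`ene \cite{CT2}. The additional point is to let two divisors on which the algebra splits collide in the closed fiber, while the threefold remains smooth. The elementary transformations along these divisors are then two deformations of one torsor.

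The paper is organized as follows. Section \ref{sec_azumaya} supplies Azumaya algebras on surfaces. Section \ref{sec_spectral} contains the construction of the threefold and of the two torsors (Proposition \ref{prop_torsors}), and the degeneration argument. Theorem \ref{thm_main} is proved in section \ref{sec_main} and the classification in section \ref{sec_class}. An appendix records a consequence of a theorem of Saito and Sato, needed only for Corollary \ref{cor_lg}.

\medskip

\noindent{\bf Conventions and Notations.}

(a) Throughout, $R$, $K$, $\kappa$ are as in Theorem \ref{thm_main}, $\pi$ is a uniformizer and $p$ is the characteristic exponent of $\kappa$. An \emph{$R$-variety} is a smooth projective $R$-scheme with geometrically connected fibers. We speak of $R$-curves, $R$-surfaces and $R$-threefolds according to the relative dimension. If $p=1$, every elliptic curve over $\kappa$ is called ordinary.

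\smallskip

(b) Let $A$ be an Azumaya algebra of degree $n$ over a local ring $O$. We identify $H^1(O,\SL_1(A))$ with $O^\times/\Nrd(A^\times)$, the class of $f$ being the torsor $\Nrd=f$. The group $H^1(O,\mu_n)=O^\times/O^{\times n}$ acts on it by multiplication.

\smallskip

(c) For a field $k$ and $\Phi=k((u))((s))$, the homomorphism $\ord_u:\Phi^\times\to\ZZ$ is the $u$-adic order of the leading coefficient with respect to $s$. If $A$ is a central simple $k$-algebra of index $m$, then
\begin{equation}\label{eq_ord}
\ord_u\bigl(\Nrd(A_\Phi^\times)\bigr)\subseteq m\ZZ .
\end{equation}
Indeed we may assume that $A$ is a division algebra. An element of $A((u))((s))$ with leading term $a\,u^is^j$ then has a reduced norm with leading term $\Nrd(a)\,u^{mi}s^{mj}$.

\section{Azumaya algebras on products of curves}\label{sec_azumaya}

We need Azumaya algebras on $R$-surfaces which remain nonsplit over $\Kb$. Cyclic algebras on products of curves are a classical source of such examples, compare \cite{CT1}.

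\begin{lemma}\label{lem_exp}
Over an algebraically closed field $k$, let $C_1$ be an elliptic curve and let $C_2$ be a smooth projective connected curve such that $\Hom(C_1,\Jac C_2)=0$. Let $\widetilde C_1\to C_1$ be a connected \'etale cover with group $\ZZ/n=\langle\sigma\rangle$, and let $g\in k(C_2)^\times$ have divisor $n\Delta$. The exponent of the cyclic algebra
\[
\bigl(k(\widetilde C_1\times C_2)/k(C_1\times C_2),\,\sigma,\,g\bigr)
\]
is divisible by the order of $\Delta$ in $\Pic(C_2)$.
\end{lemma}

\begin{proof}
Let $e$ be the exponent. Then $g^e$ is the norm of a function $\gamma$ on $\widetilde C_1\times C_2$, so the divisor $\dv(\gamma)-e\,(\widetilde C_1\times\Delta)$ is killed by $\sum_j\sigma^j$. Since divisors form a permutation module, this divisor is of the form $(\sigma-1)\Gamma$. By assumption $\Pic(\widetilde C_1\times C_2)=\Pic(\widetilde C_1)\oplus\Pic(C_2)$, and the second projection is $\sigma$-invariant. Applying it, we get $e\Delta=0$ in $\Pic(C_2)$.
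\end{proof}

Let $c_n\in\SL_n(\ZZ)$ be given by $e_j\mapsto e_{j+1}$ for $j<n$ and $e_n\mapsto(-1)^{n-1}e_1$. We have a homomorphism
\begin{equation}\label{eq_clock}
\ZZ/n\times\mu_n\to\PGL_n,\qquad (a,\zeta)\mapsto c_n^a\,\diag(\zeta^{n-1},\dots,\zeta,1).
\end{equation}
Thus a $\ZZ/n$-torsor $\chi$ over an $R$-curve $C_1$ and a $\mu_n$-torsor $\beta$ over an $R$-curve $C_2$ define an Azumaya algebra $(\chi,\beta)$ of degree $n$ over $C_1\times_RC_2$. If $\beta$ is generically given by an $n$-th root of $g$, then $(\chi,\beta)$ is generically the cyclic algebra attached to $\chi$ and to $\pm g^{\pm1}$. By the \emph{order} of $\beta$ we mean the order of the associated line bundle on $C_{2,\Kb}$.

\begin{lemma}\label{lem_cyclic}
Let $C_2$ be an $R$-curve and let $N\geq1$. There are an $R$-curve $C_1$ and a $\ZZ/N$-torsor $\chi$ over $C_1$ with the following property. For each $n\mid N$ and each $\mu_n$-torsor $\beta$ over $C_2$, the index of $(\chi \bmod n,\beta)$ over $\Kb(C_1\times C_2)$ is divisible by the order of $\beta$.
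\end{lemma}

\begin{proof}
There are infinitely many isogeny classes of ordinary elliptic curves over $\kappa$. We pick a curve which is not an isogeny factor of $\Jac(C_{2,\kappa})$ and lift it to $C_1$. Specialization of homomorphisms is injective, so $\Hom(C_{1,\Kb},\Jac C_{2,\Kb})=0$. Being ordinary, $C_{1,\kappa}$ has a connected \'etale $\ZZ/N$-cover. It lifts to a cover $\chi$ of $C_1$, whose geometric generic fiber is connected. Lemma \ref{lem_exp} applies.
\end{proof}

\begin{proposition}\label{prop_surface}
(1) For each $n\geq2$ there are an $R$-surface $Z$ and an Azumaya algebra of degree $n$ over $Z$ which is a division algebra over $\Kb(Z)$.

\smallskip

\noindent (2) Let $\mu$ be a central subgroup of $H=\prod_i\SL_{n_i}$ of order prime to $p$, and let $m_i$ be the order of its $i$-th projection. There are an $R$-surface $Z$ and an $H/\mu$-torsor $\xi$ over $Z$ such that, for each $i$, the Azumaya algebra $A_i$ induced by $H/\mu\to\PGL_{n_i}$ has index divisible by $m_i$ over $\Kb(Z)$.
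\end{proposition}

\begin{proof}
(1) Let $C$ be an elliptic curve over $R$ with ordinary reduction. Since $R$ is strictly henselian, $C$ contains $\mu_n$. The $\mu_n$-torsor $C\to C_2=C/\mu_n$ has order $n$, because its line bundle generates the kernel $\ZZ/n$ of the dual isogeny. We conclude by Lemma \ref{lem_cyclic}.

\smallskip

\noindent (2) We put $c=(c_{n_i})_i\in H(R)$ and $N=2\prod_in_i$, so that $c^N=1$. The endomorphism $\varphi:t\mapsto ctc^{-1}t^{-1}$ of the diagonal torus of $H$ is an isogeny. Let $S$ be the prime-to-$p$ part of $\varphi^{-1}(\mu)$. It is a finite constant abelian group and $\varphi(S)=\mu$. Since $S$ commutes with $c$ modulo $\mu$, we obtain a homomorphism $\ZZ/N\times S\to H/\mu$. Its projection to $\PGL_{n_i}$ factors through \eqref{eq_clock}, by means of the $i$-th component $\varphi_i:S\to\mu_{n_i}$ of $\varphi$.

Let $C_2$ be an $R$-curve of genus large enough to carry a geometrically connected $S$-torsor $\beta$. Then $\varphi_{i*}\beta$ has order $m_i$. We take $(C_1,\chi)$ as in Lemma \ref{lem_cyclic}, and let $\xi$ be the torsor over $Z=C_1\times_RC_2$ induced by $\chi$ and $\beta$.
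\end{proof}

\section{Spectral threefolds and elementary transformations}\label{sec_spectral}

\subsection{Setting}
Let $Z$ be an $R$-surface and let $A$ be an Azumaya algebra of degree $n\geq2$ over $Z$. We fix a very ample line bundle $L$ on $Z$ such that
\begin{itemize}
\item the global sections of $A\otimes L$ on $Z_\kappa$ generate the $1$-jets at every point;
\item the sections of $A\otimes L$ and of $L^n$ on $Z_\kappa$ lift to $Z$.
\end{itemize}
The tautological section on the total space of a line bundle is denoted by $w$.

\begin{lemma}\label{lem_theta}
There exists $\theta\in H^0(Z,A\otimes L)$ such that, on the total space of $L_\kappa$,

\smallskip

\noindent (i) $w-\theta$ has corank at most $1$ everywhere;

\noindent (ii) the surface $D$ defined by $\Nrd(w-\theta)=0$ is smooth;

\noindent (iii) $D\to Z_\kappa$ is generically \'etale.
\end{lemma}

\begin{proof}
It suffices to find $\theta$ over $\kappa$. Condition (iii) holds for general $\theta$. At a closed point $(z,w_0)$ of the total space, the $1$-jet of $\theta$ is an arbitrary triple of matrices $(\theta_0,\theta_1,\theta_2)$. The matrix $w_0-\theta_0$ has corank $\geq2$ in codimension $4$. If its corank is $1$, the differential of the determinant at this matrix is a nonzero linear form. The point is then singular on $D$ only if this form kills $\theta_1$ and $\theta_2$, and $w_0$ is a multiple eigenvalue of $\theta_0$. This again has codimension $4$. Since the total space has dimension $3$, a general $\theta$ works.
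\end{proof}

\subsection{The threefold}\label{subsec_three}
Let $(u:v)$ be coordinates on $\PP^1_R$. We choose $a_1,\dots,a_{n-1}\in R^\times$ which are distinct modulo $\pi$, and we put
\[
U=u\prod_{j=1}^{n-1}(u-a_jv),\qquad U'=U+\pi v^n .
\]
Let $Y=Z\times_R\PP^1_R$ and $M=L\boxtimes\cO(2n)$. We fix a nonzero $h\in H^0(Z,L)$. Given $\psi\in H^0\bigl(Y,L^n\boxtimes\cO(2n^2-2n)\bigr)$ and $\lambda\in\pi R$, we define $X$ inside the total space of $M$ by
\begin{equation}\label{eq_X}
\Nrd(w-v^{2n}\theta)+UU'\,\bigl(\psi+\lambda\, h\,w^{n-1}\bigr)=0 .
\end{equation}
The equation is monic of degree $n$ in $w$, so $X\to Y$ is finite and flat. The closed fiber $X_\kappa$ does not depend on $\lambda$.

\begin{lemma}\label{lem_smooth}
If the reduction of $\psi$ is general, then $X$ is an $R$-threefold for every $\lambda\in\pi R$.
\end{lemma}

\begin{proof}
The scheme $X$ is projective and flat over $R$. The direct image of $\cO_X$ on $Y$ is $\bigoplus_{j=0}^{n-1}M^{-j}$, so the geometric fibers are connected. It remains to prove that $X_\kappa$ is smooth.

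The Cartier divisor $U=0$ of $X_\kappa$ is a disjoint union of $n$ copies of $D$, so $X_\kappa$ is smooth along it. A point with $U\neq0$ can be singular on $X_\kappa$ only if $\partial_w\Nrd(w-v^{2n}\theta)$ vanishes there. By Lemma \ref{lem_theta}.(iii), this confines the point to a subset of dimension $\leq3$ of the total space, independent of $\psi$. At a given point of this subset, being singular prescribes the $1$-jet of $\psi$ at the image point in $Y_\kappa$. Since $L^n\boxtimes\cO(2n^2-2n)$ is very ample, this is an affine condition of codimension $4$ on $\psi$. Hence a general $\psi$ gives no singular point.
\end{proof}

We fix such a $\psi$ from now on.

\subsection{The two torsors}
We put $f=U(u,1)$ and $f'=U'(u,1)=f+\pi$.

\begin{proposition}\label{prop_torsors}
There are $\SL_1(A)$-torsors $P$, $P'$ over $X$ which are isomorphic over $X_\kappa$ and whose classes over $K(X)$ are $f$ and $f'$ respectively.
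\end{proposition}

\begin{proof}
Let $I\subset A_X$ be the sheaf of right ideals generated locally by $U$ and $a=w-v^{2n}\theta$, the line bundles being trivialized. We define $I'$ in the same way, with $U'$ in place of $U$.

\begin{claim}\label{claim_gen}
Locally for the \'etale topology, $I$ is generated by one element of reduced norm $U$. The same holds for $I'$ and $U'$.
\end{claim}

This is clear where $U$ is invertible, since $\Nrd:\GL_1(A)\to\GG_m$ is smooth and surjective. The locus in $X$ where $U=0$ and $a$ has corank $\geq2$ is closed. It misses $X_\kappa$ by Lemma \ref{lem_theta}.(i), so it is empty by properness. \'Etale locally around a point where $U=0$, we can therefore write $A_X=M_n(\cO_X)$ and
\[
a=b_1\,\diag(1,\dots,1,\delta)\,b_2,\qquad b_1\in\SL_n,\ b_2\in\GL_n .
\]
Here $\delta$ is a unit multiple of $\Nrd(a)$, which is divisible by $U$ in view of \eqref{eq_X}. Thus $I$ is generated by $b_1\diag(1,\dots,1,U)$. The argument for $I'$ is identical, and the Claim follows.

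Let $P$ be the sheaf of sections $g$ of $I\otimes\cO(1)\subset A_X\otimes\cO(1)$ such that $\Nrd(g)=U$ in $\cO(n)$. Since $U$ is not a zero divisor, the Claim shows that $I$ is locally free of rank one over $A_X$ and that $P$ is a right $\SL_1(A)$-torsor. Its generic fiber is $\Nrd=f$. We define $P'$ from $I'$ and $U'$.

The form $U$ is not a zero divisor on $X_\kappa$ either, so the construction commutes with restriction to $X_\kappa$. There $U=U'$, so the two ideals coincide, and so do the two torsors.
\end{proof}

\subsection{Degeneration}\label{subsec_deg}
Let $k_0$ be a finitely generated subfield of $K$ which contains $\pi$ and the $a_j$, and over which the generic fibers of $Z$, $A$, $L$, $\theta$, $\psi$, $h$ are defined. In the applications we enlarge $k_0$ so that finitely many further objects are defined over it. Since $\pi R$ is uncountable, we can choose $\lambda$ \emph{transcendental over $k_0$}, and we do so.

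\begin{proposition}\label{prop_deg}
Let $B$ be a geometrically integral $k_0$-variety and let $T$ be a scheme of finite type over the field $k_0(Z\times B)(u)$. If $T$ has a point over $\Kb(X\times B)$, then it has a point over
\[
\Phi=\Kb(Z\times B)((u))((s)).
\]
\end{proposition}

\begin{proof}
We complete $\lambda$ to a transcendence basis of $\Kb/k_0$. This gives an algebraically closed field $\Omega$ with $k_0\subset\Omega\subset\Kb$ such that $\lambda\notin\Omega$ and $\Kb$ is algebraic over $\Omega(\lambda)$. The variety $X_{\Kb}$ is defined over $\Omega(\lambda)$, and the given point of $T$ is defined over $K'(X\times B)$ for some finite extension $K'/\Omega(\lambda)$.

Completing $K'$ at a pole of $\lambda$, we get an $\Omega$-embedding $K'\to\Omega((s))$ for which $\lambda$ has negative valuation. With $k_1=\Omega(Z\times B)(u)$, it extends to a $k_1$-embedding
\[
K'(Z\times B)(u)\to k_1((s)).
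\]
Since $X_{K'}$ is geometrically integral, the field $K'(X\times B)$ is obtained from the left-hand side by adjoining a root of the irreducible polynomial \eqref{eq_X}, with $v=1$. All its coefficients lie in $k_1$, except for that of $w^{n-1}$, which has negative valuation. Its Newton polygon thus has a segment of length one, so it has a root in $k_1((s))$. We obtain a $k_1$-embedding $K'(X\times B)\to k_1((s))\subset\Phi$, hence a point of $T$ over $\Phi$.
\end{proof}

Note that
\begin{equation}\label{eq_f}
f\in u\,\Kb[[u]]^\times,\qquad f'\in\Kb[[u]]^\times .
\end{equation}

\begin{corollary}\label{cor_norm}
If $A$ is not split over $\Kb(Z)$, then $f'/f$ is not a reduced norm of $A$ over $\Kb(X)$.
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{prop_deg}, with $B$ a point, shows that $f'/f$ is a reduced norm over $\Phi$. Since $\ord_u(f'/f)=-1$, this contradicts \eqref{eq_ord}.
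\end{proof}

\begin{remark}
If we take $U'=U+\pi^ev^n$, the same construction gives torsors which are isomorphic modulo $\pi^e$. So no fixed order of contact along the closed fiber is sufficient.
\end{remark}

\section{Proof of the main result}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We apply section \ref{sec_spectral} to the algebra $A$ of Proposition \ref{prop_surface}.(1), of degree $n$ if $G=\SL_n$ and of degree $2$ otherwise. The Azumaya algebra $A'=\End_{A_X}(I)$ has the same generic fiber as $A_X$, and $\Aut(P)=\SL_1(A')$. The $\SL_1(A')$-torsor
\[
T=\Isom(P,P')
\]
is trivial over $X_\kappa$. Its generic class is $\phi=f'/f$, which is not a reduced norm over $\Kb(X)$ by Corollary \ref{cor_norm}. This proves the theorem for $\SL_n$. From now on $A'$ is a quaternion algebra. We denote by $a\mapsto\bar a$ its canonical involution and by $N$ its norm form.

\smallskip

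\noindent{\it Case of $\Sp_{2r}$.} Let $\cG$ be the isometry group of the hermitian form $\sum_i\bar x_iy_i$ on $(A')^r$. It is an inner form of $\Sp_{2r}$, and it contains $\SL_1(A')$ acting on the first coordinate. The $\cG$-torsor induced by $T$ is trivial over $X_\kappa$ and corresponds generically to the hermitian form $\langle\phi,1,\dots,1\rangle$. Suppose that it is trivial over $\Kb(X)$. The quadratic forms $\phi N\perp(r-1)N$ and $rN$ are then isometric over this field. Witt cancellation, which holds for nonsingular forms in any characteristic, shows that $N$ represents $\phi$. This is a contradiction.

\smallskip

\noindent{\it Case of $G_2$.} For a unit $t$, let $\Cay(A',t)=A'\oplus A'j$ be the octonion algebra with product
\[
(a+bj)(c+dj)=(ac+t\,\bar db)+(da+b\bar c)j .
\]
Its norm form is $N\perp-tN$. We put $\cC=\Cay(A',1)$. Zariski locally on $X$ there is a section $a$ of $A'$ of reduced trace $1$. Then $a+aj$ has trace $1$ and norm $0$, so it is an idempotent which generates a split quadratic \'etale subalgebra. An octonion algebra containing such a subalgebra is the Zorn algebra of a vector bundle of rank $3$ \cite[\S3]{Pe}. Hence $\cC$ is Zariski locally split.

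For invertible $g$, the map $a+bj\mapsto a+(gb)j$ is an isomorphism $\Cay(A',\Nrd g)\to\cC$. In particular $\SL_1(A')$ acts on $\cC$. Let $\cC'$ be the twist of $\cC$ by $T$. It is isomorphic to $\cC$ over $X_\kappa$, and its generic fiber is $\Cay(A,\phi)$. This algebra is not split over $\Kb(X)$, since $\phi$ is not a reduced norm. So the $G_2$-torsors of $\cC$ and $\cC'$ satisfy (2).

\smallskip

\noindent{\it Remaining cases.} If $G$ is $\Spin_m$ with $m\geq7$, or is of type $F_4$, $E_6$, $E_7$, $E_8$, there is a homomorphism of Chevalley groups $G_2\to G$ with Rost multiplier $1$. It is obtained from $G_2\to\Spin_7\to\Spin_m$ and, in the exceptional cases, from a subsystem of long roots of type $D_4$; see \cite[Part II, \S7]{GMS}. Let $E$, $E'$ be the $G$-torsors induced by $\cC$, $\cC'$. They are isomorphic over $X_\kappa$, and $E$ is Zariski locally trivial.

By functoriality \cite[Part II, \S9]{GMS}, the Rost invariant of $E'$ over $\Kb(X)$ equals that of $\cC'$. The Rost invariant of an octonion algebra over a field is the symbol of its norm form, and it vanishes only for the split algebra, also in characteristic $2$ \cite[\S\S8, 10]{Se2}. So $E'$ is nontrivial over $\Kb(X)$, which proves (2).

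Finally (2) implies (1), with $\cG=\Aut(E)$ and the torsor $\Isom(E,E')$.
\end{proof}

\begin{corollary}\label{cor_lg}
Assume that $p\neq2$. There is an $R$-threefold $X$, with function field $F$, such that:

\smallskip

\noindent (1) For every almost simple, simply connected Chevalley group $G$ other than $\SL_n$ and $\Sp_{2r}$, some $G$-torsor over $X$ is trivial over the completion of $F$ at each nontrivial discrete valuation, and is nontrivial over $F$ and even over $\Kb(X)$.

\smallskip

\noindent (2) The kernel of the map of Witt groups $W(X)\to W(X_\kappa)$ contains a form of rank $8$ which is anisotropic over $\Kb(X)$.
\end{corollary}

\begin{proof}
We take $X$, $\cC$, $\cC'$ as above. The norm form of $\cC$ is metabolic, so that of $\cC'$ satisfies (2).

For (1), we first show that $\cC'$ is split at every point $x$ of $X$ other than the generic point. If $x\in X_\kappa$, this holds because it holds for $\cC$. If $x\in X_K$, the residue field $\kappa(x)$ has transcendence degree $d\leq2$ over $K$. For $d\leq1$ it is a $C_2$ field by Lang's theorems, so the norm form is isotropic. For $d=2$ we apply Proposition \ref{prop_app} to the closure of $x$.

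Now let $\nu$ be a nontrivial discrete valuation of $F$. The group $R^\times$ is $2$-divisible, so $\nu$ vanishes on it. Since $\pi=(1+\pi)-1$, the valuation ring contains $R$. Thus $\nu$ has a center on $X$, which is not the generic point. By Hensel's lemma, $\cC'$ splits over the completion at $\nu$. The torsor $E'$ of Theorem \ref{thm_main} therefore satisfies (1).
\end{proof}

\section{Extension to semisimple groups}\label{sec_class}

\begin{theorem}\label{thm_class}
Let $G=G^{sc}/\mu$ be a split semisimple $R$-group scheme whose fundamental group $\mu$ has order prime to $p$. The following are equivalent.

\smallskip

\noindent (i) For every proper $R$-scheme $X$, two $G$-torsors over $X$ which are isomorphic over $X_\kappa$ are Zariski locally isomorphic.

\smallskip

\noindent (ii) For every $R$-variety $X$ of relative dimension $3$ or $4$, two $G$-torsors over $X$ which are isomorphic over $X_\kappa$ are isomorphic over $\Kb(X)$.

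\smallskip

\noindent (iii) $G$ is a direct product of groups $\Sp_{2r}$ and of groups $\SL_n/\mu_d$ with $\gcd(d,n/d)=1$.
\end{theorem}

We need two lemmas. The first one gives the positive part.

\begin{lemma}\label{lem_pos}
Let $O$ be a local ring, and let $d$ be a divisor of $n$ which is invertible in $O$ and prime to $n/d$. The boundary map $H^1(O,\SL_n/\mu_d)\to H^2(O,\mu_d)$ is injective.
\end{lemma}

\begin{proof}
Let $E$ be a torsor and let $A$ be the associated Azumaya algebra. It has degree $n$ and its exponent divides $d$. After twisting by $E$, the fiber through $E$ is the image of $H^1(O,\SL_1(A))$. So it is enough to prove that
\[
H^1(O,\mu_d)=O^\times/O^{\times d}\longrightarrow O^\times/\Nrd(A^\times),\qquad a\mapsto a^{n/d},
\]
is surjective. By \cite{DM} we have $A\cong M_r(A_0)$, where the degree $m$ of $A_0$ divides the degree of every Azumaya algebra in the class of $A$. By \cite{AW}, the greatest common divisor of those degrees has the same prime factors as the exponent. Since $m\mid n$ and $\gcd(d,n/d)=1$, we get $m\mid d$. For $a\in O^\times$, the matrix $\diag(a,1,\dots,1)\in M_r(A_0)$ has reduced norm $a^m$. Thus $O^\times/\Nrd(A^\times)$ is killed by $d$, and surjectivity follows.
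\end{proof}

The second one is a special case of Gabber's lemma \cite{CT1,CT2}. We include the proof.

\begin{lemma}\label{lem_gabber}
Assume that $p\ne2$. Let $Q$ be a quaternion Azumaya algebra over an $R$-surface $Z$ which is not split over $\Kb(Z)$. There are an $R$-curve $B$ and a $\mu_2$-torsor over $B$ whose generic class $z$ is not a reduced norm of $Q$ over $\Kb(Z\times B)$.
\end{lemma}

\begin{proof}
Let $k_0\subset K$ be a finitely generated field of definition for $(Z_K,Q)$. We choose $\tau\in R$ transcendental over $k_0$ with $\tau\not\equiv0,1$ modulo $\pi$. Let $B$ be the elliptic curve $y^2=z(z-1)(z-\tau)$, with the \'etale double cover defined by $\sqrt z$.

Suppose that $z$ is a reduced norm. As in the proof of Proposition \ref{prop_deg}, it is then a reduced norm over $K'(Z\times B)$, where $K'$ is finite over $\Omega(\tau)$ for an algebraically closed field $k_0\subset\Omega\subset\Kb$ not containing $\tau$. We choose an $\Omega$-embedding $K'\to\Omega((s))$ for which $\tau$ has valuation at least $3$. We extend it by $z\mapsto s^2u$ to an embedding $K'(Z)(z)\to\Omega(Z)((u))((s))$. The image of
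\[
z(z-1)(z-\tau)=-z^2(1-z)(1-\tau/z)
\]
is a square, so the embedding extends to $K'(Z\times B)$. Then $s^2u$ is a reduced norm, contrary to \eqref{eq_ord}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_class}]
The implication $(i)\Longrightarrow(ii)$ is clear.

\smallskip

\noindent$(iii)\Longrightarrow(i)$. Torsors under $\Sp_{2r}$ are Zariski locally trivial, so we may assume that $G=\SL_n/\mu_d$. The map $H^2(X,\mu_d)\to H^2(X_\kappa,\mu_d)$ is bijective by proper base change \cite[XII.5.5]{SGA4}. So the two torsors have the same class in $H^2(X,\mu_d)$. We apply Lemma \ref{lem_pos} to the local rings of $X$.

\smallskip

\noindent$(ii)\Longrightarrow(iii)$. We assume (ii) and proceed in three steps.

\smallskip

\noindent{\it Step 1: every factor of $G^{sc}$ is special linear or symplectic.} Otherwise Theorem \ref{thm_main}.(2) provides two $G^{sc}$-torsors over an $R$-threefold, isomorphic on the closed fiber, exactly one of which is trivial over $F=\Kb(X)$. Since $\mu$ lies in a split torus, the map $H^1(F,\mu)\to H^1(F,G^{sc})$ is trivial. So $H^1(F,G^{sc})\to H^1(F,G)$ has trivial kernel, and the induced $G$-torsors contradict (ii).

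\smallskip

Let $H\subset G^{sc}$ be obtained by replacing each factor $\Sp_{2r}$, $r\geq2$, by the diagonal subgroup $\SL_2\subset(\SL_2)^r\subset\Sp_{2r}$. It contains the center of $G^{sc}$. Let $Z$, $\xi$ and the $A_i$ be given by Proposition \ref{prop_surface}.(2). Each torsor under the twisted group ${}^\xi G^{sc}$ over a $Z$-scheme induces a ${}^\xi G$-torsor, and hence a $G$-torsor.

\smallskip

\noindent{\it Step 2: $\mu$ projects trivially to each factor $\Sp_{2r}$ with $r\geq2$.} Suppose that it projects nontrivially to one of them. Then $p\neq2$, and the corresponding quaternion algebra $Q$ is not split over $\Kb(Z)$. The corresponding factor of ${}^\xi G^{sc}$ is the isometry group of the hermitian form $\langle1,\dots,1\rangle$ of rank $r$ over $Q$. It contains $\SL_1(Q)^r$.

We take $B$ and $z$ as in Lemma \ref{lem_gabber}. We then apply section \ref{sec_spectral} to $A=Q$, with $k_0$ large enough to define $B_K$ and $z$. Over $X\times_RB$, let $P''$ be the $\SL_1(Q)$-torsor induced by the $\mu_2$-torsor over $B$. The $\SL_1(Q)^r$-torsors $(P,P'',1,\dots,1)$ and $(P',P'',1,\dots,1)$ give $G$-torsors which are isomorphic on the closed fiber. By (ii), their images under $G\to\PGSp_{2r}$ are isomorphic over $\Kb(X\times B)$. This means that the hermitian forms $\langle f,z,1,\dots,1\rangle$ and $\langle f',z,1,\dots,1\rangle$ are similar over this field.

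By Proposition \ref{prop_deg} they are similar over $\Phi=k((u))((s))$, where $k=\Kb(Z\times B)$. Let $N$ be the norm form of $Q_k$. In view of \eqref{eq_f}, the quadratic forms
\[
q=uN\perp zN\perp(r-2)N\qquad\text{and}\qquad q'=zN\perp(r-1)N
\]
are similar over $\Phi$. By Springer's theorem, $W(\Phi)$ is a free $W(k)$-module with basis $\langle1\rangle,\langle u\rangle,\langle s\rangle,\langle us\rangle$. A form similar to $q'$ has at most one nonzero coordinate in this basis. On the other hand $q$ has the coordinate $N$ at $\langle u\rangle$. As $-1$ is a square in $k$, its coordinate at $\langle1\rangle$ is $zN$ for even $r$ and $\langle1,-z\rangle\otimes N$ for odd $r$. All these forms are anisotropic over $k$ by Lemma \ref{lem_gabber}, a contradiction.

\smallskip

\noindent{\it Step 3: the linear factors.} The symplectic factors now split off, so we may assume that $G^{sc}=H=\prod_i\SL_{n_i}$. For a prime $\ell$, let $J_\ell$ be the set of indices $i$ such that $\ell$ divides the order of the $i$-th projection of $\mu$. Condition (iii) says that, for every $\ell$, the $\ell$-primary part of $\mu$ is equal to that of $\prod_{i\in J_\ell}\mu_{n_i}$. Suppose that this fails for some $\ell$, and put $J=J_\ell$.

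Let $\widehat\mu$ be the character group of $\mu$. The inclusion $\mu\subset\prod_i\mu_{n_i}$ gives an inclusion
\[
\Lambda=\Ext^1(\widehat\mu,\ZZ)\subset\prod_i\ZZ/n_i .
\]
By our supposition and Nakayama's lemma, the induced map $\Lambda\to(\ZZ/\ell)^J$ is not surjective. Choose $j\in J$ such that the basis vector $e_j$ is not in its image.

We apply section \ref{sec_spectral} to $A=A_j$, with $k_0$ large enough to define $\xi_K$. We view $P$ and $P'$ as torsors under ${}^\xi H=\prod_i\SL_1(A_i)$. By (ii) and Proposition \ref{prop_deg}, the induced ${}^\xi G$-torsors are isomorphic over $\Phi=\Kb(Z)((u))((s))$. Hence the classes of $P$ and $P'$ in $\prod_i\Phi^\times/\Nrd(A_{i,\Phi}^\times)$ differ by the image of an element of $H^1(\Phi,\mu)=\Ext^1(\widehat\mu,\Phi^\times)$ \cite[I.5.7, Prop.~42]{Se1}.

For $i\in J$, the index of $A_i$ over $\Kb(Z)$ is divisible by $\ell$. By \eqref{eq_ord}, $\ord_u$ thus induces a homomorphism
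\[
\prod_i\Phi^\times/\Nrd(A_{i,\Phi}^\times)\longrightarrow(\ZZ/\ell)^J .
\]
It sends the image of $H^1(\Phi,\mu)$ into that of $\Lambda$. By \eqref{eq_f}, it sends the class of $P$ to $e_j$ and that of $P'$ to $0$. This contradicts the choice of $j$.
\end{proof}

\section{Appendix: octonion algebras on relative surfaces}

The following statement is a consequence of the work of Saito and Sato, and the argument is theirs. We write it out in the form used in Corollary \ref{cor_lg}.

\begin{proposition}\label{prop_app}
Assume that $p\neq2$. Let $V$ be an integral, projective and flat $R$-scheme of relative dimension $2$. Every octonion algebra over $V$ is split at the generic point.
\end{proposition}

\begin{proof}
An octonion algebra which splits over a field extension of odd degree is split. By Gabber's theorem on alterations of odd degree \cite[X, Th.~2.4]{ILO}, we may therefore assume, after a finite extension of $R$, that $V$ is regular and that its reduced closed fiber $V_0$ is a strict normal crossings divisor.

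We use \'etale cohomology with coefficients $\ZZ/2$. The symbol $\alpha\in H^3(K(V))$ of the norm form is unramified at all points of codimension one of $V$, and we must show that it is zero. By absolute purity \cite[XVI]{ILO}, the coniveau spectral sequence gives an exact sequence
\[
H^3(V)\to H^3_{nr}(V)\to\CH^2(V)/2\to H^4(V).
\]
The main theorem of \cite{SS} states that the cycle map on $1$-cycles with finite coefficients prime to $p$ is bijective for such a scheme $V$. So the last arrow is injective, and $\alpha$ comes from a class $a\in H^3(V)$.

Let $Y\subset V$ be a hypersurface section which meets all strata of $V_0$ transversally, and put $Y_0=Y\cap V_0$. The scheme $V_0\setminus Y_0$ is affine of dimension $2$ over $\kappa$, so $H^3(V_0\setminus Y_0)=0$. \'Etale locally along $Y_0$, the pair $(V_0,Y_0)$ is the product of $Y_0$ with $(\mathbb A^1,0)$. Hence the Gysin map $H^1(Y_0)\to H^3(V_0)$ is surjective. By proper base change, so is the Gysin map $H^1(Y)\to H^3(V)$. Thus $a$ vanishes on $V\setminus Y$, and $\alpha=0$.
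\end{proof}

\begin{thebibliography}{dJHS}

\bibitem[AW]{AW} B. Antieau, B. Williams, {\it The prime divisors of the period and index of a Brauer class}, J. Pure Appl. Algebra {\bf 219} (2015), 2218--2224.

\bibitem[BE]{BE} S. Bloch, H. Esnault, {\it The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. {\bf 304} (1996), 303--314.

\bibitem[BS]{BS} M. Bruneaux, F. Scavia, {\it Comb smoothing and local triviality of homogeneous spaces over a relative curve}, arXiv:2607.02014.

\bibitem[CT1]{CT1} J.-L. Colliot-Th\'el\`ene, {\it Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, with an appendix by O. Gabber, Enseign. Math. {\bf 48} (2002), 127--146.

\bibitem[CT2]{CT2} J.-L. Colliot-Th\'el\`ene, {\it Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}, Manuscripta Math. {\bf 160} (2019), 561--565.

\bibitem[dJ]{dJ} A. J. de Jong, {\it The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. {\bf 123} (2004), 71--94.

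\bibitem[dJHS]{dJHS} A. J. de Jong, X. He, J. M. Starr, {\it Families of rationally simply connected varieties over surfaces and torsors for semisimple groups}, Publ. Math. IH\'ES {\bf 114} (2011), 1--85.

\bibitem[DM]{DM} F. R. DeMeyer, {\it Projective modules over central separable algebras}, Canad. J. Math. {\bf 21} (1969), 39--43.

\bibitem[DS]{DS} V. G. Drinfeld, C. Simpson, {\it $B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. {\bf 2} (1995), 823--829.

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev, J.-P. Serre, {\it Cohomological invariants in Galois cohomology}, University Lecture Series {\bf 28}, Amer. Math. Soc., 2003.

\bibitem[GPS]{GPS} P. Gille, R. Parimala, V. Suresh, {\it Local triviality for $G$-torsors}, Math. Ann. {\bf 380} (2021), 539--567.

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), {\it Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque {\bf 363--364} (2014).

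\bibitem[Pe]{Pe} H. P. Petersson, {\it Composition algebras over algebraic curves of genus zero}, Trans. Amer. Math. Soc. {\bf 337} (1993), 473--493.

\bibitem[RS]{RS} A. Rosenschon, V. Srinivas, {\it Algebraic cycles on products of elliptic curves over $p$-adic fields}, Math. Ann. {\bf 339} (2007), 241--249.

\bibitem[SS]{SS} S. Saito, K. Sato, {\it A finiteness theorem for zero-cycles over $p$-adic fields}, Ann. of Math. {\bf 172} (2010), 1593--1639.

\bibitem[Se1]{Se1} J.-P. Serre, {\it Galois cohomology}, Springer, 1997.

\bibitem[Se2]{Se2} J.-P. Serre, {\it Cohomologie galoisienne: progr\`es et probl\`emes}, S\'eminaire Bourbaki, Exp. 783, Ast\'erisque {\bf 227} (1995), 229--257.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, {\it Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. {\bf 305}, Springer, 1973.

\bibitem[To]{To} B. Totaro, {\it Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. {\bf 183} (2016), 363--375.

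\end{thebibliography}

\end{document}
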